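\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}
\def\BZ{\mathbb{Z}}\def\BQ{\mathbb{Q}}\def\BF{\mathbb{F}}\def\BN{\mathbb{N}}
\def\CO{\mathcal{O}}\def\CG{\mathcal{G}}\def\CR{\mathcal{R}}
\def\fn{\mathfrak{n}}\def\fq{\mathfrak{q}}\def\fl{\mathfrak{l}}
\def\fm{\mathfrak{m}}\def\fp{\mathfrak{p}}\def\fr{\mathfrak{r}}
\def\fg{\mathfrak{g}}\def\fa{\mathfrak{a}}
\def\Sel{\mathrm{Sel}}\def\Gal{\mathrm{Gal}}\def\Hom{\mathrm{Hom}}
\def\GL{\mathrm{GL}}\def\SL{\mathrm{SL}}\def\Fr{\mathrm{Fr}}
\def\Nm{\mathrm{N}}\def\End{\mathrm{End}}\def\Ind{\mathrm{Ind}}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{Anticyclotomic $\mu$-invariants and congruences with base change}
\author{Claude}
\date{Autonomous unpublished manuscript}
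\maketitle

\section{Introduction}

\subsection{Gross points, congruences and $\mu$-invariants}

In the definite case, the anticyclotomic $p$-adic $L$-function of a modular
form is the square of a theta element built from Gross points. Vatsal
\cite{Va} computed its $\mu$-invariant, which measures congruences with
Eisenstein series. Pollack and Weston \cite{PW} showed that changing from
the Gross period to the canonical period adds Tamagawa exponents, which
measure congruences with forms of lower level. The work of Cornut and Vatsal
\cite{CV}, Chida and Hsieh \cite{CH} and Hung \cite{Hu} extends Vatsal's
method to higher weights and to Hilbert modular forms. The method rests on
Ratner's theorem, and it needs the whole anticyclotomic tower at some prime.

In their comparison of canonical periods, Lv and Xie met a much thinner
tower. Let $F'/F$ be an extension of totally real fields, $K$ a totally
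imaginary quadratic extension of $F$, and $K'=KF'$. Fix a prime $\fp\mid p$
of $F$, and let $K_\infty$ be the anticyclotomic
$\BZ_p^{[F_\fp:\BQ_p]}$-extension of $K$ unramified outside $\fp$.

\begin{conj}[{\cite[Conjecture 5.4]{LX}}]\label{conj:LX}
If $f$ is a Hilbert modular form over $F'$, ordinary above $p$, then
$\mu(L_p(F'K_\infty,f))=0$.
\end{conj}

They prove it for certain quadratic base changes, where the $L$-function
factors over $F$. In general one has to study an $L$-function of degree
$4[F':F]$ over $F$, and equidistribution does not apply.

We show that this tower has a third source of positive $\mu$-invariants,
namely congruences with forms coming from a subfield. This disproves the
conjecture. We also show that, once tame branches of $p$-power order are
allowed, a parity obstruction modulo $p$ is the only obstruction. For
quadratic $F'/F$ we obtain an exact formula.

\subsection{The $\mu$-invariant along a tower from a subfield}

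Let $f$ be a newform over $F'$ of parallel weight $2$, trivial central
character and level $\fn$, with Hecke eigenvalues $a_v$. Let $\CO$ be a large
enough $p$-adic coefficient ring, with uniformizer $\varpi$ and residue field
$k$. Let $\rho$ be the Galois representation of $f$, acting on a lattice
$T\subset V$ with cyclotomic determinant. We assume the following.

\begin{itemize}
\item[(H1)] $p\ge7$ is unramified in $K'$ and prime to $\fn$, and
$a_v\not\equiv0,\pm1\pmod\varpi$ for all $v\mid p$.
\item[(H2)] The image of $\bar\rho$ contains a conjugate of $\SL_2(\BF_p)$.
\item[(H3)] $\fn=\fn^+\fn^-$, where the primes of $\fn^+$ split in $K'$ and
$\fn^-$ is a product of distinct inert primes, whose number has the parity of
$[F':\BQ]$. The representation $\bar\rho$ is ramified at every $\fl\mid\fn^-$,
and at every $\fl\,\|\,\fn^+$ with $\Nm\fl\equiv1\pmod p$. Its conductor
$\fn_{\bar\rho}$ is prime to $\fn/\fn_{\bar\rho}$, it has a minimal modular
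lifting, and $\Nm\fl\not\equiv-1\pmod p$ if $\bar\rho|_{I_\fl}$ is absolutely
irreducible.
\item[(H4)] For each place $w\mid\fn$ of $K'$, either $H^0(K'_w,\bar\rho)=0$
or $(V/T)^{I_w}$ is divisible.
\end{itemize}
Conditions (H1)--(H3) imply the hypotheses of the main conjecture proved in
\cite{LX}, and (H4) removes Tamagawa factors.

Call a prime $\fq\nmid p\fn$ of $F'$ \emph{auxiliary} if it splits in $K'$,
$\Nm\fq\equiv1\pmod p$ and $a_\fq\not\equiv2\pmod\varpi$. Call a prime of $F$
auxiliary if all primes of $F'$ above it are. Let $\CG$ (resp.\ $\CG'$) be the
Galois group of the compositum of the ring class $p$-extensions of $K$
(resp.\ $K'$) that are unramified outside $p$ and the auxiliary primes.
There is a natural map $\CG'\to\CG$, and Gross points give an element
$\Theta\in\CO[[\CG']]$. A finite order character $\nu$ of $\CG$ defines a
branch $L_p(F'K_\infty,f,\nu)$, the image of $\Theta^2$ under
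$g\mapsto\nu(g)\,g|_{K_\infty}$. The branch $\nu=1$ is the function in
Conjecture \ref{conj:LX}. With $\ord\varpi=1$, put
\begin{equation}\label{eq:mu}
\mu_K(f)=\inf_\nu\mu\bigl(L_p(F'K_\infty,f,\nu)\bigr)
=\inf_\nu\ord\nu(\Theta)^2\ \in[0,\infty].
\end{equation}
By the special value formula, this is the infimum of the valuations of the
normalized central values $L(f/K',\nu\circ\Nm_{K'/K},1)$.

Put $M=\Ind_{F'}^F T$ and $\bar M=M/\varpi$. We take $k$ so large that the
constituents of $\bar M$ are absolutely irreducible. An irreducible summand
$W$ of $\bar M$ is called \emph{negative} if it has a perfect alternating
$G_F$-equivariant pairing to $k(1)$, and its ordinary Selmer group over $K$
(Section \ref{ss:parity}) has odd dimension. This is the analogue modulo $p$
of having root number $-1$. The next condition excludes finitely many $K$.
\begin{itemize}
\item[(H5)] $K$ is not contained in the field cut out by $\bar M$.
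\end{itemize}

Our main results are the following three theorems.

\begin{thm}\label{thm:crit}
Assume {\rm(H1)--(H5)} and that $\bar M$ is semisimple. Then $\mu_K(f)=0$ if
and only if $\bar M$ has no negative summand. In particular $\mu_K(f)=0$ if
$\bar M$ is irreducible.
\end{thm}

The degree of $F'/F$ is arbitrary, and semisimplicity is automatic if
$p>[F':F]$. The theorem includes the non-vanishing of $L_p(F'K_\infty,f,\nu)$
for suitable $\nu$.

\begin{thm}\label{thm:formula}
Assume {\rm(H1)--(H5)} and $[F':F]=2$. Let $m(f)$ be the supremum of the
integers $m\geq0$ such that $\rho\bmod\varpi^m$ extends to a representation
of $G_F$ with cyclotomic determinant. Then
$$\mu_K(f)=\begin{cases}2\,m(f)&\text{if $\bar M$ has a negative summand},\\
0&\text{otherwise.}\end{cases}$$
\end{thm}

In the first case $\varpi^{m(f)}$ is the modulus of the congruence between
$f$ and its conjugate under $\Gal(F'/F)$. So central $L$-values detect,
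with exact exponents, the congruences studied by Doi, Hida and Ishii
\cite{DHI}.

Conjecture \ref{conj:LX} fails in a degenerate way for a base change whose
two factors have sign $-1$, because the $p$-adic $L$-function is then zero.
Excluding such forms does not repair it.

\begin{thm}\label{thm:example}
Let $F=\BQ$, $F'=\BQ(\sqrt{53})$ and $K=\BQ(\sqrt{-7})$. For infinitely many
primes $p$ the following holds. For infinitely many $m$ there is a newform
$f$ over $F'$, satisfying {\rm(H1)--(H5)} with $\CO=\BZ_p$ and $\fn^-=1$,
such that $\rho$ has image $\GL_2(\BZ_p)$ and
$$L_p(F'K_\infty,f)=p^{2m}\cdot(\text{a unit of }\BZ_p[[\Gal(K_\infty/K)]]).$$
\end{thm}

To pass between $L$-values and Selmer groups, we extend the main conjecture
of \cite{LX} to all the branches above.

\begin{thm}\label{thm:mc}
Assume {\rm(H1)--(H4)}. For every finite order character $\nu$ of $\CG'$,
the element $\nu(\Theta)^2$ generates the Fitting ideal over $\CO[\nu]$ of
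the Pontryagin dual of the Selmer group of $(V/T)\otimes\nu$ over $K'$.
\end{thm}

Our strategy is to add variables. We patch characters ramified at auxiliary
primes into families over power series rings. The derivative of the Selmer
matrix in a new variable is a tame height pairing. We prescribe this pairing
by choosing two primes whose Frobenius elements differ by a commutator. This
is used twice. Over $K'$ it makes the Selmer determinant locally look like
the square of a generic Pfaffian, so that a vanishing statement for $\Theta$
becomes a divisibility. Over $K$ it lowers the $\mu$-invariant until only the
part forced by parity is left.

Several ideas come from earlier work. Tame height pairings go back to Mazur
and Tate \cite{MT}, and parity as a source of Selmer classes in dihedral
extensions to Mazur and Rubin \cite{MR}. Kriz and Nordentoft \cite{KN} study
$L$-values in tame families of $p$-power order. Sweeting \cite{Sw} patches
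Selmer groups with ultrafilters. The vanishing statement is proved by the
method of Bertolini and Darmon \cite{BD}, Longo \cite{Lo} and Nekov\'a\v r
\cite{Ne2}. Theorem \ref{thm:mc} is in the spirit of Howard's rigidity
theorem \cite{Ho2}, though our deduction uses no second reciprocity law. See
\cite{CS} for equivariant results on Heegner points over $\BQ$.

We treat only weight $2$. Also, Theorem \ref{thm:crit} concerns the infimum
\eqref{eq:mu}, and does not say that it is attained at $\nu=1$. That remains
open; see Conjecture \ref{conj:new}.

Section \ref{sec:theta} introduces theta elements and Selmer groups. Section
\ref{sec:fam} constructs the families, and Section \ref{sec:mc} proves
Theorem \ref{thm:mc}. The other three theorems are proved in Section
\ref{sec:mu}.

\subsection*{Notations}

We fix a complex conjugation $c$ and a generator of $\BZ_p(1)$. Frobenius
elements are arithmetic. The letter $\CO'$ denotes the ring of integers of a
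finite extension of $\CO[1/p]$. We often use the following standard fact,
which also gives the second equality in \eqref{eq:mu}. For
$G\in\CO'[[t_1,\dots,t_r]]$,
\begin{equation}\label{eq:gauss}
\mu(G)=\inf\{\ord G(\zeta_1-1,\dots,\zeta_r-1):\zeta_i\in\mu_{p^\infty}\}.
\end{equation}
Sections \ref{sec:theta}--\ref{sec:mc} assume only (H1)--(H4), and the case
$F=F'$ is allowed.

\section{Theta elements and Selmer groups}\label{sec:theta}

\subsection{Gross points and theta elements}

Let $B$ be the definite quaternion algebra over $F'$ of discriminant $\fn^-$,
with an embedding of $K'$. Let $U\subset\widehat B^\times/\widehat F'^\times$
be the image of the units of an Eichler order of level $\fn^+$. The
Jacquet--Langlands transfer of $f$ is a function
$$\phi:X_U=B^\times\backslash\widehat B^\times/\widehat F'^\times U
\longrightarrow\CO,$$
normalized to be nonzero modulo $\varpi$. Gross points are the elements of
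$K'^\times\backslash\widehat B^\times/\widehat F'^\times U$. They map to
$X_U$, and $G_{K'}$ acts on them by class field theory.

Let $\mathfrak c$ be a squarefree product of auxiliary primes. The usual
construction (\cite{Hu}, \cite[Section 3]{LX}), stabilized at all primes above
$p$, gives a theta element $\Theta_{\mathfrak c}$ in the completed group ring
of the quotient of $\CG'$ of tame conductor $\mathfrak c$. By the norm
relation for Gross points, $\Theta_{\mathfrak{cq}}$ projects to
$(a_\fq-\Fr_{\mathfrak Q}-\Fr_{\bar{\mathfrak Q}})\Theta_{\mathfrak c}$, where
$\fq=\mathfrak Q\bar{\mathfrak Q}$. This factor is a unit, since the ring is
local and $a_\fq\not\equiv2$. After rescaling by units along a cofinal
sequence of $\mathfrak c$, we obtain $\Theta\in\CO[[\CG']]$.

For each finite layer $H/K'$, the image of $\Theta$ is a unit times
\begin{equation}\label{eq:theta}
\sum_{g\in\Gal(H/K')}\phi(gP_H)\,g,
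\end{equation}
where $P_H$ is an $\CO$-linear combination of Gross points fixed by $G_H$.
The $p$-adic $L$-functions of \cite{LX} are images of $\Theta^2$, up to units.
Here we use that the multipliers at primes above $p$ are units, by (H1).

\subsection{The Selmer matrix}

For $w\mid p$ let $0\to T^+\to T\to T^-\to0$ be the ordinary filtration, with
$T^-$ unramified. Let $N$ be a finite discrete $\CO[[\CG']]$-module. Define
$\Sel(N)\subset H^1(K',T\otimes N)$ to consist of the classes that are
unramified at all $w\nmid p$ and vanish in $H^1(K'_w,T^-\otimes N)$ for all
$w\mid p$. We extend this to infinite discrete $N$ by direct limits.

If $w\nmid p$ and $H^0(K'_w,\bar\rho)=0$, then all local cohomology of
$T\otimes N$ at $w$ vanishes. This applies at auxiliary primes.

\begin{lem}\label{lem:matrix}
Let $h=\dim_k\Sel(k)$. There is an $h\times h$ matrix $A$ over
$\CO[[\CG']]$ such that $\Sel(N)=\ker(A:N^h\to N^h)$, functorially in $N$.
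The local conditions are cartesian: for $N'\subset N$, the condition for $N'$
is the inverse image of that for $N$.
\end{lem}

\begin{proof}
Let $R$ be a finite discrete quotient of $\CO[[\CG']]$, and $\Sigma$ a finite
set of places containing those above $p$ and those where $T\otimes R$
ramifies. For $w\mid p$ put $C_w=R\Gamma(K'_w,T^-\otimes R)$. For $w\nmid p$
put $C_w=0$ if $H^0(K'_w,\bar\rho)=0$. Otherwise let $C_w$ be the cone of
$$R\Gamma(G_{K'_w}/I_w,T^{I_w}\otimes R)\longrightarrow
R\Gamma(K'_w,T\otimes R).$$
Form the Selmer complex \cite{Ne1}
$$C=\mathrm{Cone}\Bigl(R\Gamma(G_{K',\Sigma},T\otimes R)\to
\bigoplus_{w\in\Sigma}C_w\Bigr)[-1].$$
These complexes are perfect, and their formation commutes with
$\otimes^L_RN$.

By (H1), $H^0(K'_w,T^-\otimes N)=0$. By (H4),
$(T\otimes N)^{I_w}=T^{I_w}\otimes N$ in the last case above. Thus
$C_w\otimes^LN$ has no cohomology in degrees $\le0$. It follows that
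$H^1(C_w\otimes^LN)$ is left exact in $N$, which is the cartesian property,
and that $H^1(C\otimes^LN)=\Sel(N)$.

Since $H^0(K',\bar\rho)=0$, Poitou--Tate duality shows that $C\otimes^Lk$ has
cohomology only in degrees $1$ and $2$. The global term and the sum of the
local terms both have Euler characteristic $-2[F':\BQ]$. Hence the minimal
model of $C$ is $R^h\to R^h$. Enlarging $\Sigma$ does not change $C$, so
bases can be lifted along a cofinal sequence of rings $R$.
\end{proof}

Let $X$ be the cokernel of the transpose of $A$, so that
$\Sel(N)=\Hom(X,N)$, and put $D=\det A$. Complex conjugation identifies the
Selmer groups of a character and of its inverse. The Fitting ideal in Theorem
\ref{thm:mc} is $(\nu(D))$.

We quote the following result. Fix a prime $\fp'\mid p$ of $F'$, let
$K'_\infty/K'$ be the $\fp'$-anticyclotomic extension, and put
$\Gamma'=\Gal(K'_\infty/K')$.

\begin{thm}[{\cite[Theorem 1.3]{LX}, \cite[Theorem 6.9]{Hu}}]\label{thm:input}
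The images of $\Theta^2$ and $D$ in $\CO[[\Gamma']]$ generate the same ideal,
and they are nonzero modulo $\varpi$.
\end{thm}

Indeed, the image of $D$ generates the characteristic ideal of the dual
Selmer group over $K'_\infty$. At $w\mid\fn^-$, the paper \cite{LX} uses the
ordinary condition in place of the unramified one. Both are zero for $V/T$,
being images of divisible groups in the finite group $H^1(K'_w,V/T)$.

\subsection{The induced representation and parity}\label{ss:parity}

The module $M$ has a perfect alternating pairing $\langle\ ,\ \rangle$ with
values in $\CO(1)$. Let $\Pi$ be the subgroup of $G_{K^{\mathrm{ab}}}$ acting
trivially on $M$. It is normal in $G_F$.

\begin{lem}\label{lem:minus}
Some $\gamma\in G_{K^{\mathrm{ab}}}$ acts as $-1$ on $M$. Consequently
$H^1(K,M\otimes N)\to\Hom(\Pi,M\otimes N)$ is injective for every finite
$\CO[[\CG]]$-module $N$.
\end{lem}

\begin{proof}
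The Galois closure $\tilde F$ of $F'/F$ is totally real. So
$\bar\rho(G_{\tilde F})$ is a non-scalar normal subgroup of the image of
$\bar\rho$. By (H2) and Dickson's theorem it contains the derived group of
that image, a conjugate of $\SL_2(k_0)$ for a subfield $k_0$. Therefore
the commutator subgroup of $G_{\tilde FK}$ acts on $\bar M$ through a subdirect
product of copies of $\SL_2(k_0)$.

Its projective image is a subdirect product of non-abelian simple groups,
hence a product of diagonal subgroups. It thus contains an element of order
$2$ in every coordinate. The square of a lift is $-1$ on $\bar M$, and the
$p^j$-th powers of this square tend to $-1$ on $M$. The last assertion
follows because $\gamma$ is central in $G_K/\Pi$.
\end{proof}

For a finite $\CO[[\CG]]$-module $N$, Shapiro's lemma identifies $\Sel(N)$
with the classes in $H^1(K,M\otimes N)$ that are unramified outside $p$ and
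vanish in $H^1(K_v,M_{I_v}\otimes N)$ for $v\mid p$. Here $M_{I_v}$ denotes
the coinvariants. The same recipe defines $\Sel(W,N)$ when $W$ is a direct
summand of the $G_F$-module $M/\varpi^m$ and $\varpi^mN=0$. It is additive in
$W$. Hence $\Sel(W,N)=\Hom(X_W,N)$ for a direct summand $X_W$ of
$X\otimes(\CO/\varpi^m)[[\CG]]$. The Selmer group in the definition of a
negative summand is $\Sel(W,k)$.

\begin{lem}\label{lem:parity}
Let $W$ be a direct summand of $M/\varpi^m$, let $R$ be a finite principal
local $\CO/\varpi^m$-algebra, and let $\kappa:\CG\to R^\times$ be a character.
\begin{enumerate}
\item If $W$ has a perfect alternating equivariant pairing to
$(\CO/\varpi^m)(1)$, then $\Sel(W,R(\kappa))\cong R^e\oplus N\oplus N$ for
some $N$, where $e\in\{0,1\}$ has the parity of $\dim\Sel(W,k)$.
\item If $m=1$, then $\#\Sel(W,R(\kappa))=\#\Sel(W^*(1),R(\kappa))$.
\end{enumerate}
\end{lem}

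\begin{proof}
(1) The group $S=\Sel(W,R(\kappa))$ is a Selmer group over $F$ for
$W\otimes\Ind_K^F\kappa$. This module has a perfect alternating pairing to
$R(1)$, and its local conditions are cartesian and self-dual. Also
$S[\fm_R^j]$ is the Selmer group over $R/\fm_R^j$. As in
\cite[Theorem 1.4.2]{Ho1}, the Cassels--Tate pairing (\cite{Fl}, \cite{MS})
gives a non-degenerate alternating form on
$$S[\fm_R^j]\big/\bigl(S[\fm_R^{j-1}]+\fm_RS[\fm_R^{j+1}]\bigr),
\qquad1\le j<\mathrm{length}\,R.$$
So $R/\fm_R^j$ has even multiplicity in $S$ for these $j$. Counting
$S[\fm_R]$ determines $e$.

(2) The restriction of $W$ to $G_{\tilde F}$ is a sum of conjugates of
$\bar\rho$, and $\tilde F$ is unramified at $p$. So
$\dim W_{I_v}=\frac12\dim W$ for $v\mid p$. The terms at $p$ and at infinity
in the Greenberg--Wiles formula therefore cancel, and all other terms are $1$.
The dual Selmer group is $\Sel(W^*(1),R(\kappa^{-1}))$. Now apply $c$.
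\end{proof}

\section{Horizontal families}\label{sec:fam}

\subsection{A reciprocity computation}

Let $L$ be a number field and $R$ a finite local $\BZ_p$-algebra. Let
$Z,Y,Y'$ be finite free $R$-modules with $G_L$-action, and with an equivariant
trilinear form $Z\times Y\times Y'\to R(1)$. Write $a\cdot a'$ for the induced
pairing $Y\times Y'\to Z^*(1)$. Let $s,s'$ be $1$-cocycles with values in
$Y,Y'$, and suppose $s\cup s'=d\eta$ for a cochain $\eta$ with values in
$Z^*(1)$. For $g\in G_L$ with $g-1$ invertible on $Y$, put
$$\ell(g)=\eta(g)-\bigl((g-1)^{-1}s(g)\bigr)\cdot s'(g).$$

Suppose $\sigma,\tau$ act trivially on $Y$, $Y'$ and $Z^*(1)$. Then $s$ and
$s'$ vanish on the commutator $[\sigma,\tau]$, and
$\eta([\sigma,\tau])=\eta(\sigma\tau)-\eta(\tau\sigma)$. Hence
\begin{equation}\label{eq:comm}
\ell([\sigma,\tau]g)-\ell(g)=s(\tau)\cdot s'(\sigma)-s(\sigma)\cdot s'(\tau).
\end{equation}

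\begin{lem}\label{lem:rec}
Let $z$ be a $1$-cocycle with values in $Z$, and $y$ a cochain with values in
$Y'^*(1)$ such that $dy=-z\cup s$. Let $\Sigma$ and $Q$ be disjoint finite
sets of primes, with $\Sigma$ containing those above $p$. Assume:
\begin{enumerate}
\item the modules and $s,s',\eta$ are unramified outside $\Sigma$, and $z,y$
are unramified outside $\Sigma\cup Q$;
\item at each $v\in\Sigma$ we have $z=d\alpha_v$, and the local cocycle
$y+\alpha_v\cup s$ is orthogonal to $s'$;
\item $\Fr_\fq-1$ is invertible on $Y$ and $Y'$ for $\fq\in Q$.
\end{enumerate}
Then $\sum_{\fq\in Q}\langle\partial_\fq z,\ell(\Fr_\fq)\rangle=0$, where
$\partial_\fq z\in Z(-1)$ is the restriction of $z$ to tame inertia.
\end{lem}

\begin{proof}
The cochain $y\cup s'-z\cup\eta$ is a $2$-cocycle with values in $R(1)$, so
its local invariants have sum zero. Outside $\Sigma\cup Q$ it is unramified.
At $v\in\Sigma$ it is cohomologous to $(y+\alpha_v\cup s)\cup s'$, hence to
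zero. At $\fq\in Q$ write $s=da$. Then $y-z\cup a$ is a cocycle and $s'$ is a
coboundary, so the local class is that of $-z\cup(\eta-a\cup s')$. Finally
$\eta-a\cup s'$ is an unramified cocycle, with value $\ell(\Fr_\fq)$ at
$\Fr_\fq$.
\end{proof}

\subsection{Adding variables}

Fix a non-principal ultrafilter on $\BN$. ``Almost all $n$'' and limits over
$n$ refer to it. Let $R$ be a complete noetherian local $\CO$-algebra with
maximal ideal $\fm$ and finite residue field. An \emph{$R$-valued family} is a
sequence $\kappa=(\kappa_n)$ of continuous characters
$\kappa_n:\CG\to(R/\fm^n)^\times$. It defines a ring homomorphism
$$\kappa:\CO[[\CG]]\to R,\qquad a\mapsto\lim_n\kappa_n(a).$$
In particular we have $\kappa(A)$, $\kappa(D)$ and $\kappa(\Theta)$. Taking
limits also defines a character $\kappa$ of $G_K^{\BN}$, and an action of
$G_K^\BN$ on $M$.

For a quotient $R'$ of $R$, let $S(R')$ be the kernel of $\kappa(A)$ on
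$R'^h$. Let $x\in S(R')$. For each $j$ and almost all $n$, Lemma
\ref{lem:matrix} turns $x$ into a class in $\Sel((R'/\fm^j)(\kappa_n))$.
Evaluate this class at $\sigma_n\in\Pi$, and take the limit over $n$ and then
over $j$. We get a homomorphism
$$\Pi^\BN\to M\otimes R',\qquad\sigma\mapsto x(\sigma),$$
satisfying $x(g\sigma g^{-1})=\kappa(g)\,g\,x(\sigma)$. It depends
$R'$-linearly on $x$. It is nonzero if $x\ne0$, by Lemma \ref{lem:minus} and
the finiteness of $R'/\fm^j$.

Put $x^c(\sigma)=c\,x(c\sigma c)$. For $\sigma,\tau\in\Pi^\BN$ define
alternating forms on $S(R')$ by
$$\beta_{\sigma,\tau}(x,x')=\langle x(\sigma),x'^c(\tau)\rangle-
\langle x'(\sigma),x^c(\tau)\rangle,\qquad
\omega_{\sigma,\tau}=\beta_{\sigma,\tau}-\beta_{\tau,\sigma}.$$
Call $t\in\fm$ \emph{horizontal} if some $g\in G_K^\BN$ acts trivially on $M$
and has $\kappa(g)=1+t$. In that case
$\omega_{g\sigma g^{-1},\tau}=(1+t)\beta_{\sigma,\tau}-(1+t)^{-1}
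\beta_{\tau,\sigma}$, and so
\begin{equation}\label{eq:beta}
t(2+t)\,\beta_{\sigma,\tau}
=(1+t)\,\omega_{g\sigma g^{-1},\tau}-\omega_{\sigma,\tau}.
\end{equation}

\begin{prop}\label{prop:extend}
Let $\kappa$ be an $R$-valued family, and let $\sigma_i,\tau_i\in\Pi^\BN$ for
$1\le i\le r$. There are homomorphisms $z_{i,n}:\CG\to\BZ/p^n$, locally
trivial at any prescribed finite set of places, such that the
$R[[u_1,\dots,u_r]]$-valued family
$\tilde\kappa_n=\kappa_n\prod_i(1+u_i)^{z_{i,n}}$ has these properties.
\begin{enumerate}
\item Each $u_i$ is horizontal.
\item Write $\tilde\kappa(A)\equiv\kappa(A)+\sum u_iA_i$ modulo
$(u_1,\dots,u_r)^2$. If $R'$ is a quotient of $R$ and
$x_1,\dots,x_r,x'\in S(R')$, then
$$\sum_iA_ix_i\in\kappa(A)R'^h\quad\Longrightarrow\quad
\sum_i\omega_{\sigma_i,\tau_i}(x_i,x')=0.$$
\end{enumerate}
\end{prop}

We call $\tilde\kappa$ an \emph{extension} of $\kappa$.

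\begin{proof}
Fix $n$, and write $\sigma_i,\tau_i$ also for their $n$-th terms. Consider
the finitely many pairs of Selmer classes for $\kappa_n$ and $\kappa_n^{-1}$,
over the quotients $R_1$ of $R/\fm^n$, and represent them by cocycles $s,s'$.
The class $s\cup s'\in H^2(K,R_1(1))$ is locally trivial, because the local
conditions are orthogonal. By the Hasse principle for the Brauer group we can
choose $\eta$ with $d\eta=s\cup s'$. Let $\Sigma$ be a finite $c$-stable set
of primes of $K$. We require it to contain the prescribed places, those above
$p$, and those where $M$, $\kappa_n$ or one of these cochains ramifies.

Use Chebotarev's theorem to choose primes $\fq_i,\fq_i'\notin\Sigma$, split
over $F$ and above distinct primes of $F$. We ask that their Frobenius elements
equal $[\sigma_i,\tau_i]\gamma$ and $\gamma$ in a finite Galois extension of
$F$. This extension is taken to trivialize all the above data, together with
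$\mu_{p^n}$ and the finite group $H^1(G_{K,\Sigma},\mu_{p^n})$. The Frobenius
elements act as $-1$ on $\bar M$ and trivially on $\mu_{p^n}$. So the primes
lie above auxiliary primes.

A cocycle in $H^1(G_{K,\Sigma},\mu_{p^n})$ vanishes on $[\sigma_i,\tau_i]$, so
it takes the same value at both Frobenius elements. By Poitou--Tate duality
there is therefore $z_i':G_K\to\BZ/p^n$ which is locally trivial at $\Sigma$,
is unramified outside $\fq_i,\fq_i'$, and has residues $1$ and $-1$ there. Put
$z_{i,n}(g)=z_i'(g)-z_i'(cgc)$. This factors through $\CG$. Inertia elements
at $\fq_i$ prove (1). Since $c$ acts as $-1$ on $\BZ_p(1)$, the residues of
$z_{i,n}$ at $c\fq_i$ and $c\fq_i'$ are again $1$ and $-1$.

For (2), fix $j$ and put $R_1=R'/\fm^j$. Let $N=R_1\oplus R_1^r$, where $u_i$
sends the $i$-th basis vector of $R_1^r$ to $1\in R_1$ and kills the other
basis vectors. The hypothesis says that, for almost all $n$, the tuple $s$ of
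Selmer classes given by $(x_i)$ lifts to $\Sel(N(\tilde\kappa_n))$. The first
coordinate of a lift is a cochain $y$ with $dy=-\sum z_{i,n}\cup s_i$.

Apply Lemma \ref{lem:rec} with $Z=R_1^r$, $z=(z_{i,n})_i$, and $s'$ the
conjugate of the class of $x'$. Condition (2) there holds because $N$ splits
locally at $\Sigma$. By \eqref{eq:comm}, the primes $\fq_i,\fq_i'$ together
contribute
$$\langle x_i(\tau_i),x'^c(\sigma_i)\rangle-
\langle x_i(\sigma_i),x'^c(\tau_i)\rangle.$$
Their conjugates contribute the same expression at $c\sigma_ic$ and
$c\tau_ic$. As $\langle ca,cb\rangle=\langle b,a\rangle$, that equals
$$\langle x'(\sigma_i),x_i^c(\tau_i)\rangle-
\langle x'(\tau_i),x_i^c(\sigma_i)\rangle.$$
The sum of the two lines is $-\omega_{\sigma_i,\tau_i}(x_i,x')$. This proves
(2) modulo $\fm^j$ for every $j$.
\end{proof}

\section{Iwasawa main conjecture on all branches}\label{sec:mc}

In this section we apply the preceding results with $F=F'$. Thus $M=T$ and
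$\CG=\CG'$.

\subsection{Selmer classes force the theta element to vanish}

Fix a prime $v_0\nmid p\fn$ inert in $K'$. Let $U'\subset U$ be obtained by
making the component at $v_0$ torsion-free. Put
$$\mathcal E=[U:U']\prod_{w\mid\fn v_0}
\det\bigl(1-\Fr_w\mid T^{I_w}\otimes\CO[[\CG']]\bigr).$$
This element is invariant under inversion on $\CG'$. By purity \cite{Bl}, it
does not vanish at any character of finite order.

\begin{prop}\label{prop:vanish}
Let $R=\CO'/p^j$, with residue field $k'$, and let $\kappa:\CG'\to R^\times$
be a character. If $\Sel(R(\kappa))\to\Sel(k')$ is nonzero, then
$\kappa(\mathcal E\Theta)=0$.
\end{prop}

\begin{proof}
The hypothesis is the same for $\kappa$ and $\kappa^{-1}$, so it suffices to
reach the conclusion for one of them, by a rule independent of $\kappa$.
Let $s\in\Sel(R(\kappa))$ have reduction $\bar s\neq0$. Write
$T_R=T\otimes R=T_R^{(+)}\oplus T_R^{(-)}$ for the eigenspace decomposition
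under $c$.

\emph{Step 1: an inert prime.} Decompose $\bar s=\bar s_++\bar s_-$ under $c$,
and choose a sign $\delta$ with $\bar s_\delta\ne0$. For $\tau\in\Pi$,
$$\bar s((\tau c)^2)=(1+c)\bar s_+(\tau)+(1-c)\bar s_-(\tau).$$
The values of $\bar s_\delta$ on $\Pi$ span $T\otimes k'$, by Lemma
\ref{lem:minus} and irreducibility. So we find infinitely many primes $\fl$ of
$F'$, inert in $K'$, with two properties. First, $\Fr_\fl$ acts as $c$ on
$T_R$. Second, if $\lambda$ is the prime of $K'$ above $\fl$, the
$\delta$-component of $s(\Fr_\lambda)$ generates $T_R^{(\delta)}$. In
particular $a_\fl=\Nm\fl+1=0$ in $R$.

Let $\kappa$ factor through a finite layer $H$. Pull $P_H$ back to level $U'$,
which multiplies \eqref{eq:theta} by $[U:U']$. Take $\fl$ so large that
$\CO_{K',\lambda}^\times$ maps into $U_\fl$ and the points of $P_H$ have
trivial component at $\fl$. The prime $\lambda$ splits completely in $H$.

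\emph{Step 2: a Shimura curve.} Change the invariants of $B$ at $\fl$ and at
one real place. Let $J$ be $\mathrm{Pic}^0$ of the resulting Shimura curve
over $F'$, with level $U'$ away from $\fl$ and the units of the maximal order
at $\fl$, taken modulo the centre. It has good reduction outside
$\fn v_0\fl$. We use the following consequences of the
\v Cerednik--Drinfeld uniformization (\cite[Section 5]{BD}, \cite{Lo},
\cite[Section 1]{Ne2}).

The curve has a regular semistable model at $\fl$ with rational components.
The dual graph has vertex set $X_{U'}\times\BZ/2$, and the neighbours of
$(x,i)$ are $(T_\fl x,i+1)$. Frobenius acts on the graph as the Atkin--Lehner
involution $\mathsf w$, which sends $(x,i)$ to $(x,i+1)$. Gross points with
trivial component at $\fl$ correspond to CM points, compatibly with the Galois
action. The CM point attached to a Gross point above $x\in X_{U'}$ reduces to
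the vertex $(x,0)$.

Choose a prime $\fa\nmid p\fn v_0\fl$ whose Frobenius is close to $\gamma$.
Then $T_\fa$ preserves each geometric component of the curve, and
$a_\fa-\Nm\fa-1\equiv-4$ is a unit. We get a point
$P=(T_\fa-\Nm\fa-1)P_H\in J(H)\otimes\CO$.

Let $I$ be the ideal generated by $\mathsf w-\delta$ and the $T_v-a_v$ for
$v\nmid p\fn v_0\fl$. Put $N=(T_pJ\otimes R)/I$. By the Eichler--Shimura
relation, $g^2-\mathrm{tr}\rho(g)\,g+\det\rho(g)$ kills $N$ for all
$g\in G_{F'}$. The quotient of the group algebra by these relations is
$\End(T_R)$. This is \cite{BLR} over $k'$, and follows over $R$ from
Nakayama's lemma. Hence $N\cong T_R\otimes_RN_0$ for an $R$-module $N_0$ with
trivial action. Let $\xi\in H^1(K',N(\kappa^{-1}))$ be the corestriction of
the Kummer class of $P$.

\emph{Step 3: places other than $\lambda$.} The local pairings of
$\kappa(\mathcal E)s$ with $\xi$ lie in $N_0$ and have sum zero. At auxiliary
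primes $s$ is locally trivial. At $w\mid\fn v_0$ the class $s$ is unramified,
so $\kappa(\mathcal E)s$ is locally trivial by (H4). At the remaining
$w\nmid p\fl$ both classes are unramified.

Let $v\mid p$. As $F'_v/\BQ_p$ is unramified, Raynaud's theorem shows that any
Galois map from $J[p^j]$ to the unramified module $T^-\otimes N_0$ kills the
connected part. So the image of the Kummer class in
$H^1(H_w,T^-\otimes N_0)$ is unramified for $w\mid v$. It is zero by (H1),
since $H/K'$ is a $p$-extension. Thus $\xi$ is ordinary, and orthogonal to
$s$. We conclude that the pairing at $\lambda$ also vanishes:
\begin{equation}\label{eq:atl}
\kappa(\mathcal E)\,\langle s(\Fr_\lambda),\partial_\lambda\xi\rangle=0.
\end{equation}

\emph{Step 4: the residue at $\lambda$.} Let $\mathcal X$ be the first
homology of the dual graph. Then
$J(K'_\lambda)=\Hom(\mathcal X,K'^\times_\lambda)/\mathcal X$, and there is an
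exact sequence
$$0\to\mathcal X^\vee\otimes\BZ_p(1)\to T_pJ\to\mathcal X\otimes\BZ_p\to0.$$
On the part where $\mathsf w=\delta$, the element $\Fr_\fl$ acts on the two
ends by $\delta\Nm\fl\equiv-\delta$ and by $\delta$. This part therefore
splits over the Hecke algebra, and
$(\mathcal X^\vee\otimes R)/I=T_R^{(-\delta)}\otimes N_0$.

The residue of the Kummer class of a point is the valuation, in
$\mathcal X^\vee$, of a lift to $\Hom(\mathcal X,K'^\times_\lambda)$. So
$\partial_\lambda\xi\in T_R^{(-\delta)}\otimes N_0$. Now Step 1 and
\eqref{eq:atl} give $\kappa(\mathcal E)\partial_\lambda\xi=0$.

The same valuation maps to the specialization of the point in the component
group $\mathcal X^\vee/\mathcal X$. This group consists of the combinations of
vertices of degree zero on each connected component, modulo the image of the
Laplacian. The function $(x,i)\mapsto\delta^i\phi(x)\in R$ kills that image,
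since $\Nm\fl+1-\delta a_\fl=0$. It thus induces a linear form on
$(\mathcal X^\vee\otimes R)/I$. The value of this form at
$\partial_\lambda\xi$ is
$$\pm(a_\fa-\Nm\fa-1)\sum_{g\in\Gal(H/K')}\kappa(g)^{-1}\phi(gP_H).$$
This is a unit times $[U:U']\,\kappa^{-1}(\Theta)$. The factor $[U:U']$ of
$\mathcal E$ was not used in Step 3, so the remaining factor of
$\kappa(\mathcal E)$ already kills this value. Hence
$\kappa^{-1}(\mathcal E\Theta)=0$.
\end{proof}

\subsection{From vanishing to divisibility}

\begin{proof}[Proof of Theorem \ref{thm:mc}]
Let $\CO'=\CO[\nu]$. Start with the constant family given by $\nu$ times the
tautological character of $\Gamma'$. Extend it by two horizontal variables
$t_1,t_2$. This gives a family $\kappa$ with values in
$\Lambda=\CO'[[\Gamma']][[t_1,t_2]]$. By Theorem \ref{thm:input},
$\kappa(\Theta)^2$ and $\kappa(D)$ have associate nonzero images in the
quotient $k'[[\Gamma']]$ of $\Lambda$. It therefore suffices to prove
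\begin{equation}\label{eq:div}
\kappa(D)\mid\kappa(\Theta)^2.
\end{equation}
Indeed the quotient is then a unit, and we specialize to $\nu$.

Let $\fr$ be a height one prime of $\Lambda$ containing $\kappa(D)$. It does
not contain $p$. Let $\mathbb K$ be the fraction field of $\Lambda/\fr$, and
let $S$ be the kernel of $\kappa(A)$ on $\mathbb K^h$.

We first check that $d=\dim S$ is even. Apply Lemma \ref{lem:parity}(1) modulo
large powers of $p$. It shows that the corank of $\kappa(A)$ at any closed
point of $\mathrm{Spec}\,\Lambda[1/p]$ has the parity of $h$. Some point has
corank $0$ and some point has corank $d$. Hence
\begin{equation}\label{eq:even}
d\equiv h\equiv0\pmod2.
\end{equation}

Let $x_1,\dots,x_d\in S(\Lambda/\fr)$ be a basis of $S$. The maps
$x_i:\Pi^\BN\to T\otimes\mathbb K$ are linearly independent, and
$T\otimes\mathbb K$ is absolutely irreducible under $G_{K'}$. So the tuples
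$(x_i(\sigma))_i$ span $(T\otimes\mathbb K)^d$, and so do the tuples
$(x_i^c(\tau))_i$. It follows that the $\beta_{\sigma,\tau}$ span all
alternating forms on $S$. One of $t_1,t_2$ lies outside $\fr$. By
\eqref{eq:beta}, finitely many forms $\omega_i=\omega_{\sigma_i,\tau_i}$ also
span all alternating forms.

Let $\tilde\kappa$ be the corresponding extension, with values in
$\tilde\Lambda=\Lambda[[u]]$, where $u=(u_i)$. Take the new characters locally
trivial above $\fn v_0$. Then $\tilde\kappa(\mathcal E)=\kappa(\mathcal E)$ is
a nonzero element of $\Lambda$.

Let $S'$ be the cokernel of $\kappa(A)$ on $\mathbb K^h$, and
$\bar A_i:S\to S'$ the map induced by $A_i$. By Proposition
\ref{prop:extend}(2), the rule $\sum\bar A_iy_i\mapsto\sum\omega_i(y_i,\cdot)$
is a well-defined map from a subspace of $S'$ to $S^*$. It is onto, because
some combination of the $\omega_i$ is non-degenerate. So it is an isomorphism
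$S'\cong S^*$. Consequently the image of $\tilde\kappa(D)$ in
$\mathbb K[[u]]$ is
$$(\text{nonzero constant})\cdot\mathrm{Pf}\Bigl(\sum u_i\omega_i\Bigr)^2
+\text{terms of degree}>d.$$
The generic Pfaffian is irreducible. Hence $\tilde\kappa(D)$ is a product of
at most two prime elements in the regular local ring
$\tilde\Lambda_{(\fr,u)}$.

Let $\mathfrak R\subset(\fr,u)$ be the height one prime of $\tilde\Lambda$
given by one of these factors. Then $\mathfrak R\cap\Lambda=0$, since
otherwise $\mathfrak R=\fr\tilde\Lambda$, which the last display excludes. In
particular $\tilde\kappa(\mathcal E)\notin\mathfrak R$.

At each closed point of $\mathrm{Spec}\,(\tilde\Lambda/\mathfrak R)[1/p]$, the
matrix $\tilde\kappa(A)$ has a primitive integral kernel vector. For each $j$
and almost all $n$, Proposition \ref{prop:vanish} then applies to the
specialization of $\tilde\kappa_n$ modulo $p^j$. So
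$\tilde\kappa(\mathcal E\Theta)$ vanishes at the point. The ring
$\tilde\Lambda[1/p]$ is Jacobson, so $\tilde\kappa(\Theta)\in\mathfrak R$.

Thus $\tilde\kappa(D)$ divides $\tilde\kappa(\Theta)^2$ in
$\tilde\Lambda_{(\fr,u)}$. Setting $u=0$ gives \eqref{eq:div} in
$\Lambda_\fr$. This holds for every $\fr$, so it holds in $\Lambda$.
\end{proof}

\section{Congruences and the $\mu$-invariant}\label{sec:mu}

We now return to the given extension $F'/F$ and assume (H5). The kernel of
$\GL(M)\to\GL(\bar M)$ is pro-$p$, so $G_K$ and $G_F$ have the same image in
$\GL(M)$. By Theorem \ref{thm:mc}, $\mu_K(f)=\inf_\nu\ord\nu(D)$.

\subsection{Lower and upper bounds}

\begin{lem}\label{lem:lower}
Let $W_1\oplus\dots\oplus W_r$ be a direct summand of $M/\varpi^m$. Suppose
each $W_i$ has a perfect alternating equivariant pairing to
$(\CO/\varpi^m)(1)$, and that $\dim\Sel(W_i,k)$ is odd. Then
$\mu_K(f)\ge rm$.
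\end{lem}

\begin{proof}
Let $R=\CO[\nu]/\varpi^m$. By Lemma \ref{lem:parity}(1), the kernel of
$\nu(A)$ on $R^h$ contains $R^r$. So $\varpi^m$ divides $r$ of the elementary
divisors of $\nu(A)$.
\end{proof}

For the upper bound, consider the families $\kappa$ on $\CG$ obtained from the
trivial character by one or more extensions. Such a family has values in some
$\Lambda=\CO[[t_1,\dots,t_r]]$, and $t_r$ is horizontal. At a point
$t_i=\zeta_i-1$, the character $\kappa_n$ is, for large $n$, the reduction of
the finite order character $\prod\zeta_i^{z_{i,n}}$. So \eqref{eq:gauss} gives
\begin{equation}\label{eq:upper}
\mu_K(f)\le\mu(\kappa(D)).
\end{equation}

Let $\CR=\Lambda_{(\varpi)}$. This is a discrete valuation ring; let
$\mathbb K$ now denote its residue field. Let $S_m$ be the kernel of
$\kappa(A)$ on $(\CR/\varpi^m)^h$. It is a localization of
$S(\Lambda/\varpi^m)$, so $x(\sigma)$ is defined for $x\in S_m$. For
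$x,x'\in S_m$, let $N(x,x')\subset(M\otimes\CR/\varpi^m)^2$ be the span of
the pairs $(x(\sigma),x'(\sigma))$. It is stable under $G_K$, and hence under
$G_F$.

\begin{lem}\label{lem:minimal}
Given $m_0$, we can choose $\kappa$ so that for all $m\le m_0$ and
$x,x'\in S_m$,
\begin{equation}\label{eq:iso}
\langle a,b'\rangle=\langle a',b\rangle\qquad
\text{for all }(a,a'),(b,b')\in N(x,x').
\end{equation}
\end{lem}

\begin{proof}
Let $l_m(\kappa)$ be the length of the cokernel of $\kappa(A)$ over
$\CR/\varpi^m$. Choose $\kappa$ minimizing $\sum_{m\le m_0}l_m(\kappa)$. Let
$\tilde\kappa$ be an extension by one variable $u$, attached to any pair
$(\sigma,\tau)$. Let $Y$ be the cokernel of $\tilde\kappa(A)$ over
$\Lambda[[u]]_{(\varpi,u)}/\varpi^m$. By d\'evissage to the case
$\varpi Y=0$,
$$l_m(\tilde\kappa)=\mathrm{length}(Y/uY)-\mathrm{length}\,Y[u]
=l_m(\kappa)-\mathrm{length}\,Y[u].$$
Minimality forces $Y[u]=0$.

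For $x\in S_m$ we have $\tilde\kappa(A)x=uy$ with $y\equiv A_1x\pmod u$. Since
$Y[u]=0$, the vector $y$ lies in the image of $\tilde\kappa(A)$. So $A_1x$ lies
in the image of $\kappa(A)$. After clearing denominators, Proposition
\ref{prop:extend}(2) gives $\omega_{\sigma,\tau}(x,x')=0$. By \eqref{eq:beta}
all the forms $\beta_{\sigma,\tau}$ vanish on $S_m$. This is \eqref{eq:iso},
because the pairs $(x^c(\tau),x'^c(\tau))$ span $cN(x,x')=N(x,x')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
If $\bar M$ has a negative summand, then $\mu_K(f)\ge1$ by Lemma
\ref{lem:lower}. For the converse, take $\kappa$ as in Lemma
\ref{lem:minimal}, with any $m_0\ge1$. For an irreducible submodule $W$ of
$\bar M$, put $r(W)=\dim X_W\otimes_\kappa\mathbb K$. This is the dimension of
the space of $x\in S_1$ with values in $W\otimes\mathbb K$. We claim that
\begin{equation}\label{eq:rank}
r(W)=1\ \text{ if $W$ is negative},\qquad r(W)=0\ \text{ otherwise}.
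\end{equation}

Choose a specialization $\Lambda\to k[[u]]$ preserving these ranks, and apply
Lemma \ref{lem:parity} over $k[u]/u^j$ for large $j$. We find that
$r(W)=r(W^*(1))$. We also find $r(W)\equiv\dim\Sel(W,k)\pmod2$ whenever $W$
has a perfect alternating pairing.

Suppose $r(W)>0$. Choose an irreducible $W'\subset\bar M$ that is not
orthogonal to $W$. Then $W'\cong W^*(1)$, so $r(W')>0$. Let $x,x'\in S_1$ be
any nonzero elements with values in $W\otimes\mathbb K$ and
$W'\otimes\mathbb K$. By \eqref{eq:iso}, $N(x,x')$ is not all of
$(W\oplus W')\otimes\mathbb K$. So it is the graph of an isomorphism $\iota$,
and $x'=\iota\circ x$. As $\iota$ is unique up to a scalar, $r(W)=1$. Moreover
\eqref{eq:iso} reads
$$\langle a,\iota b\rangle=\langle\iota a,b\rangle=-\langle b,\iota a\rangle,$$
so $W$ has a perfect alternating pairing. This proves \eqref{eq:rank}.

If no summand is negative, then $S_1=0$. So $\mu(\kappa(D))=0$, and
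\eqref{eq:upper} gives $\mu_K(f)=0$. Finally, an irreducible $\bar M$ is not
negative, because $h$ is even by \eqref{eq:even}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Here $\bar M$ is semisimple, so by Theorem \ref{thm:crit} we may assume that
it has a negative summand. Then $\bar M=W_1\oplus W_2$, where $W_1$ extends
$\bar\rho$ with cyclotomic determinant and $W_2=W_1\otimes\chi_{F'/F}$. The
two summands are self-dual and not isomorphic, hence orthogonal. Both are
negative, since $h$ is even.

If $W$ extends $\rho\bmod\varpi^m$ with cyclotomic determinant, then
$M/\varpi^m=W\oplus(W\otimes\chi_{F'/F})$. Lemma \ref{lem:lower} gives
$\mu_K(f)\ge2m(f)$. For the other inequality we may assume $m(f)<\infty$.

Let $\mathcal A\subset\End(M)$ be the $\CO$-algebra generated by $G_F$. Lift
the projectors onto $W_1$ and $W_2$ to idempotents $e_1$ and $e_2=1-e_1$ of
$\mathcal A$. Suppose that
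$$e_1\mathcal Ae_2+e_2\mathcal Ae_1\subset\varpi^m\End(M).$$
Then $M/\varpi^m=e_1M/\varpi^m\oplus e_2M/\varpi^m$ as Galois modules. The sum
is orthogonal, as $W_1\not\cong W_2^*(1)$. So the first summand has cyclotomic
determinant. The projection $M\to T$ identifies it with $T/\varpi^m$ over
$F'$. Hence $m\le m(f)$.

Let $m\geq1$ be the largest integer with the displayed property. After
exchanging the indices if necessary, there is
$g=\varpi^mg_0\in e_2\mathcal Ae_1$ such that $\bar g_0:W_1\to W_2$ is nonzero.
Take $\kappa$ as in Lemma \ref{lem:minimal} with $m_0=m+1$. By
\eqref{eq:rank}, $\kappa(A)$ has exactly two non-unit elementary divisors over
$\CR$.

These two are equal. Indeed, by Lemma \ref{lem:parity}(1) the elementary
divisors come in equal pairs at every point $t_i=\zeta_i-1$. By
\eqref{eq:gauss}, applied to the product of the nonzero minors, their
valuations at suitable points approach those over $\CR$. Let $d\le\infty$ be
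the common valuation, so that $\mu(\kappa(D))=2d$.

Suppose $d>m$. Then $S_{m+1}\to S_1$ is onto. Choose $x,x'\in S_{m+1}$ whose
reductions are nonzero, with values in $W_1\otimes\mathbb K$ and
$W_2\otimes\mathbb K$. For $(a,a')$ and $(b,b')$ in $N(x,x')$, apply
\eqref{eq:iso} to $(ga,ga')$ and $(b,b')$. We obtain
$$\langle\bar g_0\bar a,\bar b'\rangle
=\langle\bar g_0\bar a',\bar b\rangle=0,$$
since $\bar g_0$ kills $W_2$. But $\bar a\in W_1\otimes\mathbb K$ and
$\bar b'\in W_2\otimes\mathbb K$ are arbitrary, and $\bar g_0\ne0$. This is a
contradiction. So $d\le m\le m(f)$, and \eqref{eq:upper} finishes the proof.
\end{proof}

\subsection{Forms with large $\mu$-invariant on the trivial branch}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Let $E$ be the curve $y^2+y=x^3-x$, of conductor and discriminant $37$. The
prime $37$ splits in $K$ and in $F'$. By Kriz and Li
\cite[Theorem 4.3, Example 6.1]{KL}, both $E$ and its twist by $53$ have
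analytic rank one over $K$. Both have root number $-1$ over $\BQ$. By the
theorem of Gross--Zagier and Kolyvagin, $E(F')$ and $E(K')$ have rank $2$, and
the Tate--Shafarevich group of $E/K'$ is finite.

Choose $p>53$ split in $F'$ and prime to the order of this group. We also ask
that $a_p(E)\ne0,\pm1$, and that $\rho_0=T_pE|_{G_{F'}}$ map $G_{K'}$ onto
$\GL_2(\BZ_p)$. By Serre's theorems \cite{Se1,Se2} there are infinitely many
such $p$. The base change of $E$ to $F'$ satisfies (H1)--(H5). The group
$\Sel(k)$ is the usual $p$-Selmer group of $E/K'$. It has a basis $s,s'$ of
Kummer classes of points of $E(F')$, which we view as cocycles on $G_{F'}$.
Both summands of $\bar M$ are negative.

Put $\fg=\mathrm{ad}^0\bar\rho_0$. We use the lifting method of Ramakrishna
(\cite{Ra}, \cite[Section 1]{Ta}, \cite{KLR}). Call a prime $\fq\nmid37p$ of
$F'$ \emph{nice} if it splits in $K'$, $\Nm\fq\not\equiv\pm1\pmod p$, and
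$\bar\rho_0(\Fr_\fq)$ has eigenvalues $-\Nm\fq$ and $-1$. Call a local lift
\emph{special} if it has cyclotomic determinant and has the unramified
quadratic character as a quotient. This is a smooth deformation condition. Its
tangent space $N_\fq$ is a complement to the unramified line in the
two-dimensional space $H^1(F'_\fq,\fg)$.

Fix $n\ge2$. We construct $f$ for some $m\in\{n-1,n\}$.

\emph{Step 1: a cocycle.} The class $s\cup s'\in H^2(F',\fg^*(1))$ is locally
trivial. Away from $p$ both classes are unramified. At $v\mid p$ it comes from
$H^2(F'_v,(T^+/p)^{\otimes2})=0$. The group of locally trivial classes is dual
to a subgroup of $H^1(\GL_2(\BF_p),\fg)=0$. So $s\cup s'=d\eta$. Let $\Sigma$
contain the primes above $37p$ and those where $\eta$ ramifies.

Choose $g\in G_{K'}$ with $\rho_0(g)=-\mathrm{diag}(2,1+p^n)$, and let $L$ be
the extension of $K'$ cut out by $\rho_0$. The scalars $\mu_{p-1}$ in the image
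show that $\Gal(L/F')$ has no cohomology with values in $\fg^*(1)$ or in
$\bar\rho_0$. Both modules are absolutely irreducible. So independent classes
with values in either one take arbitrary prescribed values on $G_L$.

Multiply $g$ by an element of $G_L$ so that cocycles representing a basis of
$H^1(G_{F',\Sigma},\fg^*(1))$ vanish at $g$. Then use \eqref{eq:comm} to
multiply $g$ by a commutator from $G_L$, so that $\ell(g)$ is nonzero in the
line $\fg^*(1)/(g-1)$. This keeps the first property. Let $\fq\notin\Sigma$ be
a prime with Frobenius close to $g$. It is nice, and $\rho_0$ is special at
$\fq$ modulo $p^n$ but not modulo $p^{n+1}$. By Poitou--Tate duality there is
$z\in H^1(G_{F',\Sigma\cup\{\fq\}},\fg)$, locally trivial at $\Sigma$ and
ramified at $\fq$. Then
\begin{equation}\label{eq:nonzero}
\langle\partial_\fq z,\ell(\Fr_\fq)\rangle\ne0.
\end{equation}

If $z|_\fq\in N_\fq$, put $m=n-1$. Otherwise put $m=n$. In that case scale $z$
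by an element of $\BF_p^\times$ so that it cancels the failure of
$\rho_0\bmod p^{n+1}$ to be special. In both cases
$$\rho_1=(1+p^mz)\rho_0\bmod p^{m+1}$$
is special at $\fq$, and locally isomorphic to $\rho_0\bmod p^{m+1}$ at
$\Sigma$. It maps $G_{K'}$ onto $\GL_2(\BZ/p^{m+1})$.

\emph{Step 2: a newform.} Consider deformations with cyclotomic determinant
that are flat at $p$, minimal at $37$, special at a finite set $Q\ni\fq$ of
nice primes, and unramified elsewhere. The tangent space and the dual Selmer
group have the same dimension. Suppose it is positive, and pick a nonzero class
in each.

The group $\GL_2(\BZ/p^{m+1})$ has no $H^1$ with values in $\fg$ or $\fg^*(1)$,
and these modules are not isomorphic. So there is a nice prime at which
$\rho_1$ is special and both classes are locally nonzero. Adding it to $Q$
lowers the dimension \cite[Section 1]{Ta}. Eventually both groups vanish and
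the deformation ring is $\BZ_p$. The resulting representation $\rho$ then lifts
$\rho_1$.

By Kisin's modularity lifting theorem for Barsotti--Tate representations
\cite{Ki}, $\rho$ comes from a newform $f$ of parallel weight $2$. Its level
is squarefree and supported on $37$ and $Q$. These primes split in $K'$. The
representation $\bar\rho$ is ramified above $37$, and at primes of $Q$ it has
no invariants and the norm is not $1$ modulo $p$. So $f$ satisfies (H1)--(H5).

\emph{Step 3: the Selmer group.} Since $\rho\equiv\rho_0\pmod{p^m}$, we have
$\Sel(\BZ/p^m)\cong(\BZ/p^m)^2$ for $f$. By Lemma \ref{lem:parity}(1),
$\Sel(\BZ/p^{m+1})$ is either $(\BZ/p^m)^2$ or $(\BZ/p^{m+1})^2$.

Assume the latter. Let $\tilde s$ be the Kummer cocycle for
$\rho_0\bmod p^{m+1}$ that lifts $s$. Then $\rho_1$ has a Selmer cocycle of the
form $\tilde s+p^my$, and $dy=-z\cup s$. At $v\in\Sigma$ write $z=d\alpha_v$.
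Applying $1+p^m\alpha_v$ gives a local cocycle
$\tilde s+p^m(y+\alpha_v\cup s)$ for $\rho_0$ that satisfies the local
condition. The conditions are cartesian, so $y+\alpha_v\cup s$ satisfies it
too. Thus $y+\alpha_v\cup s$ is orthogonal to $s'$. Now Lemma \ref{lem:rec}
contradicts \eqref{eq:nonzero}.

Hence $D$ has valuation $2m$ at the trivial character. By Theorem
\ref{thm:mc}, so does $L_p(F'K_\infty,f)$. On the other hand $m(f)\ge m$, so
$p^{2m}$ divides $L_p(F'K_\infty,f)$ by Theorem \ref{thm:formula}. The quotient
is a unit.
\end{proof}

For these forms $\mu(L_p(K'_\infty,f))=0$ by Theorem \ref{thm:input}. So the
positive $\mu$-invariant is a feature of the tower coming from $F$. Our results
suggest the following replacement for Conjecture \ref{conj:LX}.

\begin{conj}\label{conj:new}
Under {\rm(H1)--(H5)}, $\mu(L_p(F'K_\infty,f))=\mu_K(f)$.
\end{conj}

The inequality $\ge$ holds by definition. Equality holds when $F'=F$, and for
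the forms of Theorem \ref{thm:example}.

\end{document}
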